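# Local times and dimension distortion for controlled martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study martingales in $\mathbb R^d$, $d\ge2$, whose covariance is chosen adaptively, subject to Pucci's condition that every direction receives a fixed fraction $\delta$ of the total variance. We determine how strongly their paths can concentrate, in terms of $\nu=1/(1-(d-1)\delta)$. In discrete time, the largest expected sum of $q$th powers of the local times is $n^{\max\{1,\,q(1-\nu/2)\}+o(1)}$. In continuous time, Kaufman's dimension doubling theorem holds if $\nu\ge2$. If $\nu<2$, then almost surely every set of times $E$ satisfies $\dim M(E)\ge 2-\frac4\nu(1-\dim E)$. A single martingale attains this bound throughout its range, and also attains our bound on the multifractal spectrum of the occupation measure.

## 1. Introduction

Let $M$ be a martingale in $\mathbb R^d$, $d\ge2$, whose covariance is selected by a controller who sees the past. How much time can it be made to spend in a small set, if the set may be chosen after the path is known? How small can the image of a large set of times be?

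To make the first question precise, set $Q_z=z+[0,1)^d$ for $z\in\mathbb Z^d$ and consider the local times

$$\ell_n(z):=\int_0^n\mathbf 1\{M_t\in Q_z\}\,dt,$$

with $M_t:=M_{\lfloor t\rfloor}$ in discrete time. Without control, the answers are classical. For simple random walk, $\sum_z\ell_n(z)^q=n^{1+o(1)}$ for every $q\ge1$ [8]. The Brownian path has Hausdorff dimension two [24], and Kaufman [17] proved that, almost surely,

$$\dim M(E)=2\dim E\qquad\text{for every }E\subseteq[0,1]. \tag{1.1}$$

The time spent by Brownian motion in a ball of radius $r$ exceeds $r^2$ by at most logarithmic factors, which were identified in [7]. Such results, and their extensions to Markov processes [22], rest on estimates for the probability of visiting a small ball.

For controlled martingales these estimates fail. Armstrong and Zeitouni [1], following [15], considered the class $\mathfrak M_{d,\lambda,R}$ of martingales with steps bounded by $R\ge\sqrt{2d}$ and conditional covariances between $2\lambda I$ and $2I$. They showed that the largest probability of being near the origin at time $n$ is of order $n^{-\alpha}$, where $\alpha<d/2$ whenever $\lambda<1$.

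The paths change as well. If the controller uses the largest variance in the radial direction and the smallest in all others, then $|M|$ behaves like a Bessel process of dimension $1+(d-1)\lambda$; see [11, 12]. When this number is less than two, the origin is visited polynomially often. The difficulty is to decide whether the controller can do better by steering toward many sites at once, and in particular toward the past trajectory. Estimates for a single ball do not answer this. For small $\lambda$, they give a lower bound close to one for the dimension of the range.

We show that, at the level of exponents, the best strategy is to attract the martingale to one site at a time. Our main results, Theorems 2.3 and 2.4, give the sharp exponents in every dimension under Pucci's ellipticity condition. We state here two consequences for the ellipticity condition of [1]. In the plane, the two conditions describe the same cone of matrices.

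**Corollary 1.1 (Planar local times).** *For every $\lambda\in(0,1]$, $R\ge2$ and $q\ge1$,*

$$\sup_{\mathfrak M_{2,\lambda,R}}\mathbb E\sum_z\ell_n(z)^q=n^{\max\{1,\;q(1-\lambda)/2\}+o(1)}.$$

For the second consequence, let $\mathfrak C_{d,\lambda}$ be the class of continuous martingales with $d\langle M\rangle_t=a_t\,dt$ and $\lambda I\le a_t\le I$. The process $a_t$ need not be continuous or Markovian.

**Corollary 1.2 (Dimension of images).** *Let $d\ge2$ and $\lambda\in(0,1]$.*

*(i) For every $M\in\mathfrak C_{d,\lambda}$, almost surely, every $E\subseteq[0,1]$ of dimension one has an image of dimension two.*

*(ii) Kaufman's theorem (1.1) holds for every $M\in\mathfrak C_{d,\lambda}$ if and only if $\lambda\ge1/(d-1)$.*

*(iii) For every $M\in\mathfrak C_{2,\lambda}$, almost surely,*

$$\dim M(E)\ge2-\frac4{1+\lambda}(1-\dim E)\qquad\text{for every }E\subseteq[0,1].$$

*For some $M\in\mathfrak C_{2,\lambda}$, equality occurs with every value of $\dim M(E)$ in $[0,2]$.*

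Part (iii) is a counterpart for martingale paths of Astala's dimension distortion theorem for quasiconformal maps [2]. By Girsanov's theorem, the almost sure bounds also hold in the presence of a bounded adapted drift.

The proof has three ingredients. The first is an inequality, valid for arbitrary controls, which bounds the local times in terms of their expectations. The second is an estimate for these expectations, that is, for the Green function. The third is the construction of an extremal martingale.

The second ingredient belongs to the circle of ideas around Pucci's conjecture [21] on the best exponent in the Aleksandrov maximum principle. After the work of Fabes and Stroock [9], the conjecture was proved in the plane by Astala, Iwaniec and Martin [3] and for integer exponents by Kuo and Trudinger [19]. It was recently proved in full by Chen, Trudinger and Wang [6] and by Hung and Wu [16]. We need only a weaker estimate, and claim no priority for it. We need it for adapted controls in discrete time, however, and so we give a direct proof. For $d\ge4$, this proof uses a quadratic argument which we have not seen elsewhere.

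We do not determine the best constant in the analogue of (iii) for $\mathfrak C_{d,\lambda}$ when $d\ge3$ and $\lambda<1/(d-1)$. The bounds we obtain in that case are recorded in Remark 2.5.

Section 2 contains the main results and the proofs of the corollaries. Theorem 2.3 is proved in Section 3, using the Green function estimate of Section 4. Theorem 2.4 is proved in Section 5.

## 2. Setup and main results

### 2.1. Notation and assumptions

Throughout, $d\ge2$ and $\dim$ is Hausdorff dimension, with $\dim\emptyset=0$. For symmetric matrices we write $A:B=\operatorname{Tr}(AB)$. The Frobenius and operator norms are $|A|$ and $\|A\|$. The norm of $\ell^q(\mathbb Z^d)$ is $\|\cdot\|_q$. Positive constants $C,c$ may change from line to line and depend only on the fixed parameters.

**Definition 2.1 (Pucci's cone).** For $\nu\in(1,d]$, set

$$\delta(\nu):=\frac{\nu-1}{\nu(d-1)},\qquad \mathcal K_\nu:=\{a\ge0:\ a\ge\delta(\nu)(\operatorname{Tr}a)I\}.$$

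These cones are convex and decrease as $\nu$ increases. With $\delta=\delta(\nu)$, the radial control is

$$a_\nu(x):=\delta I+(1-d\delta)\,\hat x\otimes\hat x\in\mathcal K_\nu, \tag{2.1}$$

where $\hat x=x/|x|$ and $\hat 0=e_1$. It has trace one. Its eigenvalue is $1/\nu$ in the direction $\hat x$ and $\delta$ in the orthogonal directions.

**Definition 2.2 (Controlled martingales).** Let $\mathcal K$ be a closed convex cone of nonnegative definite matrices and let $R\ge1$.

- $\mathfrak D(\mathcal K,R)$ is the class of discrete time martingales whose steps satisfy $|\Delta_i|\le R$, and for which $a_i:=\mathbb E[\Delta_{i+1}\otimes\Delta_{i+1}\mid\mathcal F_i]$ belongs to $\mathcal K$ and has trace at least one.
- $\mathfrak C(\mathcal K,R)$ is the class of continuous martingales with $d\langle M\rangle_t=a_t\,dt$, where $a_t\in\mathcal K$ and $1\le\operatorname{Tr}a_t\le R^2$.

In both cases $M_0$ is an arbitrary deterministic point.

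These conditions pass to the natural filtration, so we identify a martingale with its law. Both classes are *stable under conditioning*: for each integer $m$, the conditional law of $(M_{m+t})_{t\ge0}$ given $\mathcal F_m$ almost surely belongs to the same class.

For continuous $M$, the occupation measure and its sets of thick points are

$$\mu(F):=\int_0^1\mathbf 1\{M_t\in F\}\,dt,\qquad T_\gamma:=\Big\{x:\ \liminf_{r\to0}\frac{\log\mu(B_r(x))}{\log r}\le\gamma\Big\}.$$

### 2.2. Local times and dimension

**Theorem 2.3.** *Let $\nu\in(1,d]$, $R\ge1$ and $q\ge1$. Then*

$$\sup_{\mathfrak D(\mathcal K_\nu,R)}\mathbb E\|\ell_n\|_q^q=n^{\max\{1,\;q(1-\nu/2)\}+o(1)}. \tag{2.2}$$

*If $d\ge3$ and $q(1-\nu/2)<1$, the supremum lies between $n$ and $Cn$. The upper bounds also hold for $\mathfrak C(\mathcal K_\nu,R)$.*

**Theorem 2.4.** *Let $\nu\in(1,2)$ and $R\ge1$.*

*(i) Every $M\in\mathfrak C(\mathcal K_\nu,R)$ almost surely has the following properties. For every $E\subseteq[0,1]$,*

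$$2-\frac4\nu(1-\dim E)\ \le\ \dim M(E)\ \le\ 2\dim E. \tag{2.3}$$

*The set $T_\gamma$ is empty for $\gamma<\nu$, and*

$$\dim T_\gamma\le\frac{2(\gamma-\nu)}{2-\nu}\qquad\text{for every }\gamma\in[\nu,2]. \tag{2.4}$$

*(ii) There is $M\in\mathfrak C(\mathcal K_\nu,1)$, using only the matrices (2.1), which almost surely has the following properties. Equality holds in (2.4) for every $\gamma\in[\nu,2]$. For every $s\in[0,2]$, there is a set $E$ with $\dim M(E)=s$ for which the first inequality in (2.3) is an equality.*

Since the cones are nested, letting $\nu\uparrow2$ in (2.3) shows that (1.1) holds in $\mathfrak C(\mathcal K_\nu,R)$ for every $\nu\ge2$.

### 2.3. Two-sided ellipticity

*Proof of Corollaries 1.1 and 1.2.* Multiplying $M$ by a constant preserves dimensions and changes $\|\ell_n\|_q$ by at most a constant factor. If $\lambda I\le a\le I$, then $a\ge\frac\lambda{d-1+\lambda}(\operatorname{Tr}a)I$. Thus $a\in\mathcal K_{\nu_0}$, where

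$$\nu_0:=\frac{d-1+\lambda}{(d-1)(1-\lambda)+\lambda}>1.$$

Conversely, for $\nu_1:=1+(d-1)\lambda$, the matrix $\nu_1a_{\nu_1}(x)$ has eigenvalues $1$ and $\lambda$. If $d=2$, then $\nu_0=\nu_1=1+\lambda$.

Corollary 1.1 follows from Theorem 2.3, because the lower bound there is obtained from a walk with unit steps and covariance (2.1). Theorem 2.4 gives parts (i) and (iii) of Corollary 1.2, as well as the failure of (1.1) when $\nu_1<2$. If $\nu_1\ge2$, then $\operatorname{Tr}a_t\ge2\|a_t\|$, and (1.1) follows from Lemma 5.2 below. ∎

**Remark 2.5.** Suppose that $d\ge3$ and $\nu_1<2$. The proof shows that the best constant which can replace $4/\nu$ in (2.3) for the class $\mathfrak C_{d,\lambda}$ lies between $4/\nu_1$ and $4/\nu_0$.

## 3. Proof of Theorem 2.3

Fix one of the classes in Definition 2.2, and define

$$g_n(q):=\sup\|\mathbb E\ell_n\|_q,\qquad Z_n(q):=\sup\mathbb E\|\ell_n\|_q^q,$$

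with the suprema taken over the class. Both are finite, since $\|\ell_n\|_1=n$. Jensen's inequality gives $Z_n(q)\ge g_n(q)^q$, and in discrete time $Z_n(q)\ge n$. The next lemma shows that these two bounds determine the growth exponent of $Z_n(q)$. It uses only stability under conditioning.

**Lemma 3.1.** *For every $q\ge2$ and $m\ge0$,*

$$Z_{2^m}(q)\le q^q\,2^m\,\Gamma_m^{q(q-1)},\qquad\text{where}\quad \Gamma_m:=1+\sum_{j=0}^{m-1}\big(2^{-j/q}g_{2^j}(q)\big)^{1/(q-1)}.$$

*Proof.* Set $y_j:=(2^{-j}Z_{2^j}(q))^{1/q}$, and define $z_t$ by $M_t\in Q_{z_t}$. Differentiating $\|\ell_t\|_q^q$ in $t$ gives

$$\|\ell_{2^m}\|_q^q=q\int_0^{2^m}\ell_t(z_t)^{q-1}\,dt. \tag{3.1}$$

Write $\ell_I$ for the local time accumulated during an interval $I$. For $0\le j<m$, let $\mathcal I_j$ be the family of intervals $I=[2k2^j,(2k+1)2^j)$ contained in $[0,2^m)$, and put $I^+:=I+2^j$. By the binary expansion of $\lfloor t\rfloor$, the interval $[0,\lfloor t\rfloor)$ is the disjoint union of those $I\in\bigcup_j\mathcal I_j$ for which $t\in I^+$. Therefore

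$$\ell_t(z_t)\le1+\sum_{j<m}V_j(t),\qquad V_j(t):=\sum_{I\in\mathcal I_j}\mathbf 1_{I^+}(t)\,\ell_I(z_t).$$

For $I\in\mathcal I_j$, let $\mathcal F$ be the $\sigma$-field of the past at the right endpoint of $I$. By Hölder's inequality and stability under conditioning,

$$
\begin{aligned}
\mathbb E\int_{I^+}\ell_I(z_t)^{q-1}dt
&=\mathbb E\sum_z\ell_I(z)^{q-1}\,\mathbb E[\ell_{I^+}(z)\mid\mathcal F]\\
&\le g_{2^j}(q)\,\mathbb E\|\ell_I\|_q^{q-1}\le g_{2^j}(q)\,Z_{2^j}(q)^{(q-1)/q}.
\end{aligned}
$$

The intervals $I^+$ with $I\in\mathcal I_j$ are disjoint, and there are fewer than $2^{m-j}$ of them. Hence

$$2^{-m}\,\mathbb E\int_0^{2^m}V_j(t)^{q-1}dt\le2^{-j/q}g_{2^j}(q)\,y_j^{q-1}.$$

Let $Y_m:=\max\{1,y_0,\dots,y_m\}$. We apply Minkowski's inequality in $L^{q-1}(\mathbb P\otimes2^{-m}dt)$ to (3.1) and obtain

$$y_m^q\le q\,(\Gamma_mY_m)^{q-1}.$$

The right side is at least one and is nondecreasing in $m$, so it also bounds $Y_m^q$. Thus $Y_m\le q\,\Gamma_m^{q-1}$, which is the claim. ∎

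The Green function estimate is the following. Its proof is given in Section 4.

**Proposition 3.2.** *Let $\nu\in(1,2)$ and $q\ge q_0(\nu):=\max\{2,d/(d-\nu)\}$. For both $\mathfrak D(\mathcal K_\nu,R)$ and $\mathfrak C(\mathcal K_\nu,R)$, and for every $\varepsilon>0$,*

$$g_n(q)\le Cn^{1-\nu/2+\varepsilon}.$$

*Proof of Theorem 2.3 (upper bounds).* If $\nu\ge2$, we may replace it by a number $\nu'<2$ with $q(1-\nu'/2)<1$. So assume $\nu<2$ and set

$$q_*:=\frac2{2-\nu}.$$

Then $q_0(\nu)\le q_*$, with strict inequality if $d\ge3$. For $q\ge q_0(\nu)$, Proposition 3.2 gives

$$2^{-j/q}g_{2^j}(q)\le C\,2^{j(1/q_*-1/q+\varepsilon)}.$$

Since $Z_n$ is nondecreasing in $n$, Lemma 3.1 yields $Z_n(q)\le n^{q/q_*+o(1)}$ for $q\ge q_*$. If $q_0(\nu)\le q<q_*$, then $\Gamma_m$ is bounded and $Z_n(q)\le Cn$. Smaller values of $q$ are handled by the inequality $Z_n(q)\le n+Z_n(q')$, valid for $1\le q\le q'$. ∎

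*Proof of Theorem 2.3 (lower bound).* As $Z_n(q)\ge n$, we may assume $\nu<2$. At each $x$, choose measurably an orthonormal eigenbasis of $a_\nu(x)$. Consider the walk started at the origin which, when at $x$, selects one of these vectors with probability equal to its eigenvalue and moves along it with a random sign. It has unit steps and covariance $a_\nu(x)$.

For $0<\kappa<2-\nu$ and $x\ne0$,

$$a_\nu(x):D^2|x|^\kappa=\kappa\Big(1+\frac{\kappa-2}\nu\Big)|x|^{\kappa-2}<0.$$

The Taylor remainder over one step is $O(|x|^{\kappa-3})$. So the drift of $|M|^\kappa$ is negative outside a fixed ball and bounded inside it, and

$$\mathbb E|M_n|^\kappa\le C\max_z\mathbb E\ell_n(z).$$

On the other hand, $\mathbb E|M_n|^2=n$ and $\mathbb E|M_n|^4\le3n^2$. The Paley–Zygmund inequality gives $\mathbb E|M_n|^\kappa\ge cn^{\kappa/2}$. Hence $Z_n(q)\ge cn^{q\kappa/2}$, and we let $\kappa\uparrow2-\nu$. ∎

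## 4. Estimates for the Green function

We derive Proposition 3.2 from a statement about matrix fields on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

**Proposition 4.1.** *Let $\nu\in(1,2)$ and $\varepsilon>0$. Suppose that $A:\mathbb T^d\to\mathcal K_\nu$ is smooth, that $\rho:=\operatorname{Tr}A>0$, and that*

$$\int_{\mathbb T^d}\rho+\int_{\mathbb T^d}|\operatorname{div}\operatorname{div}A|\le1. \tag{4.1}$$

*Then, for every $L\in\mathbb N$ and $q\ge q_0(\nu)$,*

$$\Big(\sum_Q\Big(\int_Q\rho\Big)^q\Big)^{1/q}\le C(d,\nu,\varepsilon)\,L^{-\nu+\varepsilon}, \tag{4.2}$$

*where $Q$ runs over the partition of $\mathbb T^d$ into cubes of side $1/L$.*

### 4.1. A positive kernel: the case $2\nu\le d$

Here $d\ge3$ and $q_0(\nu)=2$. We use a quadratic expression which is nonnegative because of the cone condition, but has a negative Fourier symbol because of (4.1). The Fourier computation is of the type introduced by Tartar in compensated compactness; see [14] for its use with cone constraints.

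*Step 1. The kernel.* For symmetric matrices, define the symmetric trilinear form

$$\mathsf D(P^1,P^2,P^3):=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\sum_{i_1,i_2,i_3}\prod_{k=1}^3P^k_{i_ki_{\pi(k)}}.$$

On rank one matrices it is a Gram determinant:

$$\mathsf D(u\otimes u,v\otimes v,w\otimes w)=|u\wedge v\wedge w|^2.$$

Thus $\mathsf D\ge0$ on nonnegative definite matrices. For a complex symmetric matrix $Z$, put $\Sigma(Z):=|\operatorname{Tr}Z|^2-|Z|^2$. Let $e$ be a unit vector and $Z'$ the compression of $Z$ to $e^\perp$. Checking the corresponding bilinear identities on rank one matrices, we find

$$\mathsf D(\bar Z,Z,I)=(d-2)\Sigma(Z),\qquad \mathsf D(\bar Z,Z,e\otimes e)=\Sigma(Z'). \tag{4.3}$$

Fix $s\in(2,2\nu)$, so that $s<\min\{d,4\}$. Let $S$ be the periodization of

$$x\mapsto x\otimes x\int_0^1t^{-s/2-2}e^{-|x|^2/2t}\,dt.$$

It is integrable and nonnegative definite, and $\operatorname{Tr}S(x)\ge c|x|^{-s}$ for $0<|x|\le\sqrt d$. For $\xi\in2\pi\mathbb Z^d\setminus\{0\}$ and $e=\xi/|\xi|$, its Fourier coefficient is

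$$
\begin{aligned}
\hat S(\xi)&=(2\pi)^{d/2}\int_0^1t^{(d-s)/2-1}(I-t\,\xi\otimes\xi)\,e^{-t|\xi|^2/2}\,dt\\
&=c_0|\xi|^{s-d}\big(I-(d-s)\,e\otimes e\big)+O(e^{-|\xi|^2/4}),
\end{aligned}\tag{4.4}
$$

with $c_0>0$.

*Step 2. Positivity.* With $\delta=\delta(\nu)$, the field $P:=A-\delta\rho I$ is nonnegative definite. Therefore

$$0\le\iint\mathsf D\big(P(x),P(y),S(x-y)\big)\,dx\,dy=\sum_\xi\mathsf D\big(\overline{\hat P(\xi)},\hat P(\xi),\hat S(\xi)\big).$$

Write $Z=\hat P(\xi)$. By (4.1), $|Z|\le C$. Using (4.3) and (4.4), we get

$$\sum_{\xi\ne0}|\xi|^{s-d}\,\Theta(\xi)\ge-C,\qquad\Theta(\xi):=(d-2)\Sigma(Z)-(d-s)\Sigma(Z'). \tag{4.5}$$

*Step 3. The symbol.* Put $\zeta:=e\cdot Ze$ and $\tau:=\operatorname{Tr}Z'$. Discarding the off-diagonal block of $Z$ gives $\Sigma(Z)\le\Sigma(Z')+2\operatorname{Re}(\zeta\bar\tau)$. The Cauchy–Schwarz inequality gives $\Sigma(Z')\le\frac{d-2}{d-1}|\tau|^2$. Since $s>2$,

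$$\Theta(\xi)\le(d-2)\Big(\frac{s-2}{d-1}|\tau|^2+2\operatorname{Re}(\zeta\bar\tau)\Big).$$

By (4.1), the quantity $\eta:=e\cdot\hat A(\xi)e$ satisfies $|\eta|\le|\xi|^{-2}$. The definition of $P$ gives

$$\zeta=\eta-\frac{\nu-1}{\nu(d-1)}\,\hat\rho(\xi),\qquad\tau=\frac1\nu\,\hat\rho(\xi)-\eta.$$

Substituting, we obtain

$$\Theta(\xi)\le-\frac{(d-2)(2\nu-s)}{(d-1)\nu^2}|\hat\rho(\xi)|^2+C|\eta||\hat\rho(\xi)|+C|\eta|^2\le-c|\hat\rho(\xi)|^2+C|\xi|^{-4}.$$

*Step 4. Conclusion.* As $s<4$, the sum of $|\xi|^{s-d-4}$ converges. So (4.5) gives $\sum_{\xi\ne0}|\xi|^{s-d}|\hat\rho(\xi)|^2\le C$. By (4.4) and the lower bound on $\operatorname{Tr}S$,

$$cL^s\sum_Q\Big(\int_Q\rho\Big)^2\le\iint\operatorname{Tr}S(x-y)\,\rho(x)\rho(y)\,dx\,dy\le C.$$

Taking $s$ close to $2\nu$ proves (4.2). ∎

### 4.2. Sliding paraboloids: the case $2\nu>d$

Here $d\in\{2,3\}$. Fix $\sigma\in(d/2,\nu)$ and set $p:=d/\sigma\in(d/2,2)$. We will prove that

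$$\|\rho\|_{L^{p'}(\mathbb T^d)}\le C,\qquad p'=\frac d{d-\sigma}<q_0(\nu). \tag{4.6}$$

By Hölder's inequality, the left side of (4.2) is then at most $CL^{-\sigma}$, which suffices.

The argument integrates Šverák's truncated determinant [23] over scales. This is how Baernstein and Montgomery-Smith [4] obtain Burkholder's function; see [13, 20] for recent work in the plane.

*Step 1. An integral inequality.* Let $f>0$ be smooth and put $a:=A/\rho$. By the Fredholm alternative, there are a smooth periodic function $u$ of mean zero and a constant $\bar f$ such that $a:D^2u=f-\bar f$. Evaluating at a maximum of $u$ shows that $\bar f>0$. Set $H:=D^2u+\bar fI$. Then $a:H=f$, and the largest eigenvalue $\Lambda$ of $H$ satisfies $\Lambda\ge f>0$.

For $t>\bar f$, let $w(x):=\frac12(t-\bar f)|x|^2-u(x)$. By minimizing $w(x)-\xi\cdot x$, we see that $Dw$ maps the set $\{D^2w\ge0\}=\{\Lambda\le t\}$ onto $\mathbb R^d$. Also $Dw(x+k)=Dw(x)+(t-\bar f)k$ for $k\in\mathbb Z^d$. The area formula therefore gives

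$$\int_{\mathbb T^d}\mathbf 1\{\Lambda\le t\}\det(I-H/t)\ge(1-\bar f/t)_+^d\ge1-d\bar f/t.$$

These inequalities are trivial for $0<t\le\bar f$. As $\int\operatorname{Tr}H=d\bar f$, we deduce that

$$\int_{\mathbb T^d}B(H)\ge0,\qquad B(H):=\int_0^\infty\Big(\mathbf 1\{\Lambda\le t\}\det(I-H/t)-1+\frac{\operatorname{Tr}H}t\Big)t^{p-1}dt. \tag{4.7}$$

The integrals converge absolutely because $1<p<2$. If $\det(I-\theta H/\Lambda)=\sum_kc_k\theta^k$, then integrating term by term gives

$$B(H)=\Lambda^p\sum_{k=0}^d\frac{c_k}{k-p}. \tag{4.8}$$

*Step 2. We show that $B(H)<0$ whenever $H\ne0$ and $a:H=0$ for some $a\in\mathcal K_\nu$ of trace one.*

Such a matrix $H$ has $\Lambda>0$. Let $a_i$ be the diagonal entries of $a$ in an eigenbasis of $H$. They sum to one and lie in $[\delta(\nu),1/\nu]$.

If $d=2$, write the eigenvalues of $H/\Lambda$ as $1$ and $1-y$. Then $a_2y=1$, so $y\ge\nu>2/p$. By (4.8),

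$$B(H)=\Lambda^p\,\frac{2-py}{p(p-1)(2-p)}<0.$$

If $d=3$, write the eigenvalues of $H/\Lambda$ as $1$, $1-x$, $1-y$, with $0\le x\le y$. Then (4.8) becomes

$$B(H)=\Lambda^p\,\frac{6-2p(x+y)+p(p-1)xy}{p(p-1)(2-p)(3-p)}.$$

This has the sign of

$$\phi(x,y):=2\sigma^2-2\sigma(x+y)+(3-\sigma)xy.$$

The equation $a:H=0$ reads $a_2x+a_3y=1$. Since $a_i>\delta(\sigma)$ for all $i$, it implies

$$\delta(\sigma)(x+y)<1<\delta(\sigma)x+(1-2\delta(\sigma))y.$$

Thus $(x,y)$ lies in the polygon

$$0\le x\le y,\qquad y\ge\sigma-\frac{\sigma-1}2x,\qquad x+y\le\frac{2\sigma}{\sigma-1},$$

and is not the vertex $(0,\sigma)$.

Moving in the direction $(1,-1)$ increases $\phi$, until we reach either the edge $y=\sigma-\frac{\sigma-1}2x$ at a point with $x>0$, or the diagonal. On that edge,

$$\phi=-\tfrac12(3-\sigma)(\sigma-1)x^2<0.$$

On the diagonal edge $\phi$ is convex, so it suffices to check the endpoints. One of them lies on the edge just considered. At the other, $x=y=\sigma/(\sigma-1)$ and

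$$\phi=\frac{\sigma^2(2\sigma-3)(\sigma-3)}{(\sigma-1)^2}<0,$$

because $\sigma\in(3/2,2)$.

*Step 3. Conclusion.* Consider the compact set of pairs $(a,H)$ with $a\in\mathcal K_\nu$, $\operatorname{Tr}a=1$, $|H|=1$ and $a:H\ge0$. On this set $\Lambda>0$, so $B$ is continuous. By Step 2, compactness and homogeneity,

$$B(H)\le C(a:H)^p-c|H|^p\qquad\text{whenever }a:H\ge0.$$

With (4.7), this gives $\|H\|_{L^p}\le C\|f\|_{L^p}$. Since $p>d/2$, the Sobolev inequality yields $\bar f+\|u\|_{L^\infty}\le C\|f\|_{L^p}$. Hence, by (4.1),

$$\int f\rho=\int A:H=\bar f\int\rho+\int u\operatorname{div}\operatorname{div}A\le C\|f\|_{L^p}.$$

This proves (4.6) by duality, and completes the proof of Proposition 4.1. ∎

### 4.3. From martingales to matrix fields: proof of Proposition 3.2

Define a matrix-valued measure $\mathsf A$ on $\mathbb R^d$ as follows. In continuous time, set

$$\int\psi\,d\mathsf A:=\mathbb E\int_0^n\psi(M_t)\,a_t\,dt.$$

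In discrete time, set

$$\int\psi\,d\mathsf A:=2\,\mathbb E\sum_{i=1}^n\int_0^1(1-\theta)\,\psi(M_{i-1}+\theta\Delta_i)\,\Delta_i\otimes\Delta_i\,d\theta.$$

By Itô's formula or Taylor's formula, respectively,

$$\int D^2\psi:d\mathsf A=2\,\mathbb E[\psi(M_n)-\psi(M_0)]\qquad\text{for }\psi\in C_c^\infty(\mathbb R^d).$$

Thus $\operatorname{div}\operatorname{div}\mathsf A$ has total variation at most $4$. The mass of $\operatorname{Tr}\mathsf A$ is at most $nR^2$.

Fix $\eta>0$, and let $\varphi$ be the probability density proportional to $\exp(-\eta\sqrt{1+|x|^2}/R)$. A shift by at most $R$ changes $\varphi$ by a factor between $e^{-\eta}$ and $e^\eta$. Writing $a_t=a_{\lfloor t\rfloor}$ in discrete time, we have in both cases

$$e^{-\eta}\tilde A\le\varphi*\mathsf A\le e^\eta\tilde A,\qquad\tilde A(x):=\mathbb E\int_0^n\varphi(x-M_t)\,a_t\,dt\in\mathcal K_\nu.$$

It follows that $\varphi*\mathsf A$ takes values in $\mathcal K_{\nu'}$, where $\delta(\nu')=e^{-2\eta}\delta(\nu)$. Since $\operatorname{Tr}a_t\ge1$, it also follows that

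$$\int_{Q_z}\operatorname{Tr}(\varphi*\mathsf A)\ge c\,\mathbb E\ell_n(z).$$

Let $L:=\lceil\sqrt n\rceil$ and

$$A(x):=L^{d-2}\sum_{k\in\mathbb Z^d}(\varphi*\mathsf A)(L(x+k)).$$

This field is smooth and periodic, and $A/(R^2+4)$ satisfies the hypotheses of Proposition 4.1 with $\nu'$ in place of $\nu$. Moreover,

$$\int_{Q_z/L}\operatorname{Tr}A\ge cL^{-2}\sum_k\mathbb E\ell_n(z+Lk).$$

Grouping nonnegative terms does not decrease an $\ell^q$ norm, and $q\ge q_0(\nu)\ge q_0(\nu')$. So (4.2) gives $\|\mathbb E\ell_n\|_q\le CL^{2-\nu'+\varepsilon}$. It remains to choose $\eta$ so small that $\nu'\ge\nu-\varepsilon$. ∎

## 5. Proof of Theorem 2.4

### 5.1. Uniform bounds

The following lemma is a version of Kaufman's covering argument which requires only a moment bound.

**Lemma 5.1.** *Suppose that $Z_n(q)\le n^{1+o(1)}$ for the class $\mathfrak C(\mathcal K,R)$ and some $q>1$. Then every martingale in this class satisfies, almost surely,*

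$$2-\frac{2q}{q-1}(1-\dim E)\le\dim M(E)\le2\dim E\qquad\text{for every }E\subseteq[0,1].$$

*Moreover, almost surely, for every $\gamma$, the set $T_\gamma$ is empty if $2-q(2-\gamma)<0$, and has dimension at most $2-q(2-\gamma)$ otherwise.*

*Proof.* Since $a_t$ is bounded, $M$ is almost surely Hölder continuous on $[0,1]$ of every order less than $1/2$. This gives $\dim M(E)\le2\dim E$.

Write $r=2^{-j}$, and let $\mathcal D_j$ be the family of dyadic cubes of side $r$. The process $r^{-1}M_{r^2t}$ belongs to the same class as $M$. Hence

$$\mathbb E\sum_{Q\in\mathcal D_j}\mu(Q)^q\le r^{2q}Z_{r^{-2}}(q).$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely,

$$\sum_{Q\in\mathcal D_j}\mu(3Q)^q\le r^{2(q-1)-o(1)}\qquad\text{as }j\to\infty. \tag{5.1}$$

Here $3Q$ is the concentric cube of side $3r$. We now fix a path satisfying (5.1) and the Hölder bounds. The $o(1)$ terms below do not depend on $E$ or on the chosen cover.

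Divide $[0,1]$ into equal intervals of length $h=r^{2+o(1)}$, on each of which $M$ oscillates by less than $r$. If the image of one of these intervals meets $Q\in\mathcal D_j$, then it lies in $3Q$. Consequently, for $\mathcal G\subseteq\mathcal D_j$, the preimage of $\bigcup\mathcal G$ is covered by at most

$$h^{-1}\sum_{Q\in\mathcal G}\mu(3Q) \tag{5.2}$$

intervals of length $h$.

Let $s>\dim M(E)$. For every $j_0$, the set $M(E)$ is covered by families $\mathcal G_j\subseteq\mathcal D_j$, $j\ge j_0$, with $\#\mathcal G_j\le r^{-s}$. By Hölder's inequality and (5.1), the number (5.2) for $\mathcal G_j$ is at most

$$r^{-2+(2-s)(1-1/q)-o(1)}.$$

Summing over $j\ge j_0$ and letting $j_0\to\infty$, we conclude that

$$\dim E\le1-\tfrac12(2-s)(1-1/q).$$

Letting $s\downarrow\dim M(E)$ gives the lower bound.

Finally, let $\gamma'>\gamma$. For infinitely many $j$, a given point of $T_\gamma$ lies in a cube $Q\in\mathcal D_j$ with $\mu(3Q)\ge r^{\gamma'}$. By (5.1), there are at most $r^{-(2-q(2-\gamma'))-o(1)}$ such cubes. Letting $\gamma'\downarrow\gamma$ proves the assertions about $T_\gamma$. ∎

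*Proof of Theorem 2.4(i).* Apply Theorem 2.3 and Lemma 5.1 with $q=2/(2-\nu)$, for which $q/(q-1)=2/\nu$. ∎

The next lemma completes the proof of Corollary 1.2. It allows the covariance to be degenerate.

**Lemma 5.2.** *Let $\mathcal K=\{a\ge0:\operatorname{Tr}a\ge2\|a\|\}$. Then every $M\in\mathfrak C(\mathcal K,R)$ almost surely satisfies (1.1).*

*Proof.* For $\psi(x)=\log(1+|x|^2)$ and $a\in\mathcal K$,

$$a:D^2\psi(x)\ge\frac{2\operatorname{Tr}a}{(1+|x|^2)^2}.$$

By Itô's formula and Jensen's inequality,

$$c\,\mathbb E\ell_n(z)\le\mathbb E\psi(M_n-z)-\psi(M_0-z)\le\log(1+nR^2).$$

Since $\|\mathbb E\ell_n\|_1=n$, we have $g_n(q)\le n^{1/q+o(1)}$. Lemma 3.1 gives $Z_n(q)\le n^{1+o(1)}$ for every $q\ge2$. Now let $q\to\infty$ in Lemma 5.1. ∎

### 5.2. An extremal martingale: proof of Theorem 2.4(ii)

By Krylov's existence theorem for equations with bounded, measurable, uniformly nondegenerate coefficients [18, Section 2.6], there is a continuous martingale $Y$ with $Y_0=0$ and $d\langle Y\rangle_t=a_\nu(Y_t)\,dt$. Itô's formula shows that $\nu|Y|^2$ is a squared Bessel process of dimension $\nu$. Its zero set is the closed range of a stable subordinator of index

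$$b:=1-\nu/2,$$

and almost surely has dimension $b$ in every interval $[0,h]$; see [5]. We restart copies of $Y$ on a very sparse sequence of scales.

*Step 1. The construction.* Let $n_1<n_2<\cdots$ be powers of two with $n_1\ge4$, increasing so fast that

$$\eta_k:=\sum_{l>k}\frac1{\log n_l}\le n_k^{-2k}.$$

For $k\ge1$ and $0\le j<n_k$, put

$$h_k:=\frac1{n_k\log n_k},\qquad I_{k,j}:=\Big[\frac j{n_k},\frac j{n_k}+h_k\Big].$$

Also set $I_{0,0}:=[0,\infty)$. We call $k$ the generation of $I_{k,j}$. For $k\ge1$, the intervals of generations greater than $k$ have total length $\eta_k$.

Let $S_{k,j}$ be $I_{k,j}$ with all intervals of later generations removed. By the Borel–Cantelli lemma, these sets partition $[0,\infty)$ up to a null set. With independent copies $Y^{k,j}$ of $Y$, define

$$M_t:=\sum_{k,j}Y^{k,j}\big(\tau_{k,j}(t)\big),\qquad\tau_{k,j}(t):=|S_{k,j}\cap[0,t]|.$$

The terms are independent martingales. By Doob's inequality, the sum converges to a continuous martingale. Its covariance on $S_{k,j}$ is $a_\nu(Y^{k,j}(\tau_{k,j}(t)))$, so $M\in\mathfrak C(\mathcal K_\nu,1)$.

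Let $W^k$ be the sum of the terms of generations greater than $k$. Then $\mathbb E\sup_t|W^k_t|^2\le4\eta_k$. Hence, almost surely,

$$\sup_t|W_t^k|\le n_k^{-k/2}\qquad\text{for all large }k. \tag{5.3}$$

*Step 2. Sets with small image.* The case $s=2$ follows from part (i) with $E=[0,1]$. Fix $s\in[0,2)$. None of the null events below depends on $s$. Put

$$s_k:=\max\{s,2/k\},\qquad w_k:=n_k^{-2/s_k}.$$

For large $k$, we have $n_k^{-k}\le w_k\le h_k$ and $\eta_k\le h_k/2$. Let $N_{k,j}$ be the set of zeros of $Y^{k,j}$ in $[0,h_k/2]$. Let $E_k$ be the open $w_k$-neighborhood in $[0,1]$ of $\bigcup_j(j/n_k+N_{k,j})$, and set

$$E:=\limsup_{k\to\infty}E_k.$$

Let $k$ be large, $t_0=j/n_k$ and $v\in N_{k,j}$. There is $t\in[t_0+v,t_0+v+\eta_k]$ with $\tau_{k,j}(t)=v$. All other terms of generations at most $k$ are constant on $I_{k,j}$. So (5.3) gives

$$|M_t-M_{t_0}|=|W^k_t-W^k_{t_0}|\le2w_k^{1/2}.$$

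By Hölder continuity, $M(E_k)$ is therefore covered by $n_k=w_k^{-s_k/2}$ balls of radius $w_k^{1/2-o(1)}$. It follows that

$$\dim M(E)\le s. \tag{5.4}$$

In the next two steps we prove that

$$\dim E\ge\beta(s):=b+\frac s2(1-b)=1-\frac\nu4(2-s). \tag{5.5}$$

The method is that of Falconer's sets with large intersection [10].

*Step 3. Measures on $E_k$.* Fix $0<\beta<\beta(s)$, and choose a rational $b'\in(0,b)$ with $\beta<b'+\frac s2(1-b')$. We claim that, for every dyadic interval $J\subseteq[0,1]$ and all large $k$, there is a probability measure $\pi_{J,k}$ with bounded density and compact support in $E_k\cap J$ such that

$$\pi_{J,k}(I)\le2\,(|I|/|J|)^\beta\qquad\text{for every dyadic }I\subseteq J. \tag{5.6}$$

Call $(k,j)$ *good* if $N_{k,j}$ carries a probability measure which gives each interval $I$ mass at most $C_0(|I|/h_k)^{b'}$. By Frostman's lemma and Bessel scaling, we may choose $C_0=C_0(\nu,b')$ so that each pair is good with probability at least $3/4$. These events are independent. By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely, for every $J$ and all large $k$, at least half of the pairs with $I_{k,j}\subseteq J$ are good.

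Translate the measure of each such good pair by $j/n_k$, average these measures, and convolve with the uniform distribution on $[0,w_k/2]$. This defines $\pi_{J,k}$.

If $I$ is dyadic and $|I|\ge1/n_k$, then $\pi_{J,k}(I)\le2|I|/|J|$, which implies (5.6). If $w_k\le|I|\le1/n_k$, then

$$\frac{\pi_{J,k}(I)}{|I|^\beta}\le\frac C{|J|}\,n_k^{b'-1}(\log n_k)^{b'}\,|I|^{b'-\beta}.$$

The right side is monotone in $|I|$. At the two endpoints, it equals $C|J|^{-1}(\log n_k)^{b'}$ multiplied by

$$n_k^{\beta-1}\qquad\text{or}\qquad w_k^{\,b'+s_k(1-b')/2-\beta}.$$

In both cases it tends to zero. If $|I|<w_k$, the convolution bounds $\pi_{J,k}(I)$ by $2|I|/w_k$ times the bound for intervals of length $w_k$. This proves (5.6) for large $k$.

*Step 4. Proof of (5.5).* We construct probability measures $\pi_i$ with bounded densities, satisfying $\pi_i(I)\le|I|^\beta$ for every dyadic $I$. We also construct decreasing compact sets $F_i$, each a neighborhood in $[0,1]$ of the support of $\pi_i$. Start with Lebesgue measure, $F_0=[0,1]$ and $k_0=0$.

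Given $\pi_i$, choose a dyadic partition so fine that each of its intervals $J$ with $\pi_i(J)>0$ lies in the interior of $F_i$ and satisfies $2\pi_i(J)\le|J|^\beta$. This is possible because $\beta<1$. For a sufficiently large $k_{i+1}>k_i$, set

$$\pi_{i+1}:=\sum_J\pi_i(J)\,\pi_{J,k_{i+1}}.$$

Dyadic intervals at least as long as those of the partition keep their mass. Shorter ones satisfy $\pi_{i+1}(I)\le|I|^\beta$ by (5.6). Let $F_{i+1}\subseteq F_i\cap E_{k_{i+1}}$ be a compact neighborhood of the support of $\pi_{i+1}$.

Any weak limit of the $\pi_i$ is carried by $\bigcap_iF_i\subseteq E$ and gives each interval $I$ mass at most $C|I|^\beta$. So $\dim E\ge\beta$, and (5.5) follows.

Comparing (5.4) and (5.5) with (2.3), we find that $\dim M(E)=s$ and $\dim E=\beta(s)$. This is the required case of equality in (2.3).

*Step 5. Thick points.* There is nothing to prove for $\gamma=\nu$. Let $\gamma\in(\nu,2]$ and $0\le s<2(\gamma-\nu)/(2-\nu)$, and take $E$ as above.

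The set $M(E)\setminus T_\gamma$ is a countable union of sets on each of which $\mu(B_r(x))\le r^\gamma$ for all $r$ below a fixed threshold. Each of these sets has dimension at most $s$, and a small cube $Q$ of side $r$ which meets it satisfies $\mu(3Q)\le Cr^\gamma$. Using this bound in (5.2) gives

$$\dim\big(E\setminus M^{-1}(T_\gamma)\big)\le1-\frac{\gamma-s}2<\beta(s).$$

Hence $E\cap M^{-1}(T_\gamma)$ has dimension $\beta(s)$. By (2.3), its image has dimension at least $s$, so $\dim T_\gamma\ge s$. Letting $s\uparrow2(\gamma-\nu)/(2-\nu)$ gives equality in (2.4). ∎
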